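\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}{Example}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sv}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{Asymptotic determinacy of probabilistic logic programs with
background knowledge, and a zero-one law for order-invariant logic}
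\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Probabilistic logic programs often consult deterministic background
knowledge, such as an order on the domain, arithmetic or a database.
Weitk\"amper proved that a stratified program without such knowledge is
asymptotically equivalent to an acyclic determinate program. Once a linear
order is present, the extension axioms behind that theorem no longer
suffice, and query probabilities need not converge.

We extend the theorem to arbitrary background knowledge. Take any vocabulary
that contains the probabilistic facts and meets every cycle of the
dependency graph. On a domain of size $n$, the distance of the induced
distribution from the determinate programs is at most a constant times its
distance from the exchangeable distributions, plus $\exp(-n^{1-o(1)})$. If
the background is a linear order, the program is asymptotically equivalent
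to a single acyclic determinate program if and only if it is asymptotically
exchangeable. Neither condition on the vocabulary can be dropped, and the
exponent of $n$ is optimal up to the $o(1)$.

A special case is a zero-one law for order-invariant first-order logic. The
main tool is a concentration theorem for bounded-depth circuits that are
evaluated on a randomly relabelled copy of a random structure.
\end{abstract}

\section{Introduction: Symmetry and background knowledge}

A probabilistic logic program under the distribution semantics consists of
independent random facts and of rules that derive further relations from
them. The same program can be grounded on domains of any size, so it is
important to know what happens as the domain grows. Jaeger and Schulte
(2018) observed that \emph{determinate} programs, in which every variable of
a clause occurs in its head, are projective: their marginals do not depend
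on the domain size. Weitk\"amper (2021) showed that every stratified program
is asymptotically equivalent to an acyclic determinate one. He deduced that
determinate programs already express all projective families available to
probabilistic logic programming.

His argument uses the zero-one law of Glebskii et al.\ (1969) and Fagin
(1976), as extended to fixed point logic by Blass et al.\ (1985). That law
also holds for finite-variable infinitary logic (Kolaitis and Vardi 1992).
There are now elimination and concentration theorems for many logics with
aggregation (Koponen 2020; Koponen and Weitk\"amper 2023; Adam-Day et al.\
2025; Benedikt and Zhukovskii 2026). In all these languages, every
subformula treats isomorphic inputs alike.

Actual programs frequently do not. They compare terms, choose the least
element with some property or look up a table, even when the final answer
does not depend on how the individuals are named. Background structures have
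been treated when they have bounded degree (Koponen 2024) or are trees of
bounded height (Koponen and Tousinejad 2024). Weitk\"amper (2022) allows an
arbitrary deterministic part, but assumes that the whole family of
distributions is projective. A linear order already causes serious
difficulties. First-order probabilities then need not converge (Compton et
al.\ 1987), although their consecutive differences tend to zero (Shelah
1996; Boppana and Spencer 1997). Nor can the order be removed from a formula
whose truth value is independent of it: by an example of Gurevich, such
\emph{order-invariant} formulas are more expressive than first-order logic
(Libkin 2004, Chapter~5).

We show that the symmetry of the \emph{output} is enough. We allow arbitrary
background knowledge and arbitrary non-recursive auxiliary computation with
it. Our main result, Theorem~\ref{thm:main}, says that such a program is
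about as close to a determinate program as it is to being exchangeable.
Weitk\"amper's theorem is the case without background knowledge. Another
case is a zero-one law for order-invariant first-order logic, of which we
know no earlier proof. The results on aggregation cited above extend the
language in a different direction, and we do not subsume them.

\subsection{Outline of the paper}

After introducing a measure of asymmetry, we pass in
Section~\ref{sec:circuits} from formulas with background knowledge to
circuits and state the concentration theorem. Section~\ref{sec:programs}
applies it to least fixed points and arrives at the main theorem.
Section~\ref{sec:projective} treats projective families.
Section~\ref{sec:discussion} contains the zero-one law and examples that
delimit the main theorem. All proofs are in Appendix~\ref{app:proofs}, and
the two probabilistic tools that they quote are stated in
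Appendix~\ref{app:tools}.

\subsection{Notation}

Vocabularies are finite and relational, nullary symbols are allowed, and
equality is always available. Domains are the sets $[n]=\{1,\dots,n\}$. A
permutation $\pi$ of $[n]$ acts on tuples, ground atoms and structures by
renaming elements. We write $\Pr_\pi$ and $\E_\pi$ for probability and
expectation over a uniformly random permutation. The total variation
distance is $\dist(P,Q)=\sup_A|P(A)-Q(A)|$.

A sequence $(e_n)$ of non-negative numbers is \emph{negligible} if, for every
$\eta>0$, we have $e_n\le\exp(-n^{1-\eta})$ for all large $n$. An event holds
\emph{with overwhelming probability} if its probability of failure is
negligible. Finally, $\tO(g)$ stands for a quantity bounded by
$g\cdot(\log n)^{O(1)}$. Implicit constants depend only on the probabilistic
facts and on parameters that have been declared fixed.

\subsection{Exchangeability}

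A \emph{family of distributions} $(Q^{(n)})$ for a vocabulary $\Sv$ has one
distribution on the $\Sv$-structures with domain $[n]$ for each $n$. A
distribution is \emph{exchangeable} if it is invariant under all
permutations of $[n]$. A family of exchangeable distributions is
\emph{projective} if restriction to $[m]$ maps $Q^{(n)}$ to $Q^{(m)}$
whenever $m\le n$. Two families are \emph{asymptotically equivalent} if their
distance tends to $0$.

\begin{defn}
The \emph{asymmetry} of $(Q^{(n)})$ is the sequence
\[
\alpha_n=\min\{\dist(Q^{(n)},P)\mid P\text{ is exchangeable}\}.
\]
The family is \emph{asymptotically exchangeable} if $\alpha_n\to0$.
\end{defn}

\section{Random facts, background knowledge and circuits}
\label{sec:circuits}

Fix a vocabulary $\R$ of \emph{probabilistic facts} and a probability
$q_R\in(0,1)$ for each $R\in\R$. Facts of probability $0$ or $1$ can be
replaced by deterministic predicates. A \emph{world} $\omega$ is an
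$\R$-structure on $[n]$. Under the distribution $\mu_n$ on worlds, the ground
atoms are independent and $R(\vec a)$ is true with probability $q_R$. We
write $\omega^e$ for $\omega$ with the value of the ground atom $e$ reversed.

The \emph{type} $\tp_\omega(\vec a)$ is the set of $\R$-literals, equalities
and inequalities satisfied by $\vec a$ in $\omega$. It includes the values of
the nullary facts. There are finitely many types of each length.

\begin{defn}
\emph{Background knowledge} consists of a vocabulary $\B$ disjoint from $\R$
and an arbitrary $\B$-structure $\mathfrak B_n$ on $[n]$ for every $n$. It is
an \emph{order background} if $\B=\{<\}$ and $<$ is the natural order.
\end{defn}

Permutations will act on the world only, leaving $\mathfrak B_n$ in place. We
use the background only through the following standard translation. Let
$\Cc_d$ be the class of Boolean functions of $\omega$ that have a circuit of
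depth at most $d$ with at most $n^d$ wires, built from negations and from
conjunctions and disjunctions of unbounded fan-in. These classes make up
non-uniform $\mathrm{AC}^0$.

\begin{fact}[see Immerman 1987]\label{fact:circuit}
For every first-order formula $\chi(\vec x)$ over $\R\cup\B$ there is a $d$
such that, for all $n\ge2$, all $\mathfrak B_n$ and all $\vec a$, the truth
value of $\chi(\vec a)$ in $(\omega,\mathfrak B_n)$ is a function in $\Cc_d$.
\end{fact}

\subsection{Equidistribution under relabelling}

We want to show that a circuit which is given a randomly relabelled copy of a
typical world cannot favour any of its elements. To allow for parameters, we
work relative to a set $B\subseteq[n]$ of \emph{roots}. In
Definition~\ref{def:active} and Propositions~\ref{prop:mean}
and~\ref{prop:spread}, the atoms with all arguments in $B$ have arbitrary
fixed values, and the others are distributed as under $\mu_n$. The
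\emph{support} $\supp e$ of an atom is the set of its arguments outside $B$.
The group of permutations fixing $B$ pointwise is denoted by $\Gamma_B$.

\begin{defn}\label{def:active}
For $A\subseteq[n]\setminus B$, let $E(A)$ be the set of atoms whose support
is a non-empty subset of $A$. An element $x\in A$ is \emph{pivotal} for a
Boolean function $f$ at $(\omega,A)$ if there are an atom $e\in E(A)$ with
$x\in\supp e$ and a world $\omega'$ agreeing with $\omega$ outside $E(A)$
such that $f(\omega')\ne f(\omega'^{\,e})$.

The set $A$ is \emph{active} for a family $\F$ of functions at $\omega$ if
each of its elements is pivotal at $(\omega,A)$ for some member of $\F$. We
put
\[
\Phi^\F_A(\omega)=\Pr_{\pi\in\Gamma_B}
(\pi A\text{ is active for }\F\text{ at }\pi\omega).
\]
\end{defn}

Active sets are modelled on the sensitive cores in Rossman's (2008) lower
bound for the clique problem. We also take from that work the device of
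reducing the fan-in to a small power of $n$. The switching lemma shows that
there are few active sets.

\begin{prop}\label{prop:mean}
Fix $d,k,m\ge1$ and $\ell\ge0$. Let $|B|\le\ell$ and let
$\F\subseteq\Cc_d$ have at most $m$ members. Then the expected number of sets
of size $k$ that are active for $\F$ is $\tO(1)$.
\end{prop}

Hence $\Phi^\F_A$ has mean $\tO(n^{-k})$. This still allows every world to
have a few special sets which remain active however it is relabelled. The
central step of the paper excludes that possibility.

\begin{prop}\label{prop:spread}
In the setting of Proposition~\ref{prop:mean}, fix also $\eta\in(0,1)$ and
put $p=n^{1-\eta}$. For every $A$ of size $k$, the $L^p$-norm of $\Phi^\F_A$
satisfies $\|\Phi^\F_A\|_p=\tO(n^{-k})$.
\end{prop}

The proof is an induction over layers of gates of fan-in about $n^\gamma$. A
union bound over a new layer loses a factor $n^\gamma$ for each element of
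$A$. On the other hand, the effect of a single atom on $\Phi^\F_A$ is bounded
by the same function for a larger set, and a martingale inequality gains
$n^{-2\gamma}$ for each added element. Boundedly many such gains cancel the
loss before the next layer is considered.

\begin{thm}\label{thm:equi}
Fix $d\ge1$ and $k,\ell\ge0$. For every tuple $(\vec u,\vec v)$ of $\ell+k$
distinct elements, let $f_{\vec u,\vec v}\in\Cc_d$, and suppose that
$\sum_{\vec v}f_{\vec u,\vec v}(\omega)\le1$ for all $\vec u$ and $\omega$.
Put
\[
\Psi_{\vec a,\vec b}(\omega)=\E_\pi f_{\pi\vec a,\pi\vec b}(\pi\omega),
\qquad
\psi(\tau)=\E\bigl[\Psi_{\vec a,\vec b}\bigm|\tp_\omega(\vec a,\vec b)=\tau\bigr].
\]
Then $\psi$ does not depend on $(\vec a,\vec b)$. For every fixed
$\eta\in(0,1)$ and all large $n$,
\[
\mu_n\Bigl(\bigl|\Psi_{\vec a,\vec b}(\omega)-\psi(\tp_\omega(\vec a,\vec b))\bigr|
>n^{-k-\eta/4}\Bigr)\le\exp(-n^{1-\eta}).
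\]
In particular, for each fixed $\zeta>0$, with overwhelming probability the
difference is at most $\zeta n^{-k}$ for all $(\vec a,\vec b)$ at once.
\end{thm}

For $k=\ell=0$ and without nullary facts, this says that the proportion of
relabellings accepted by a circuit is nearly the same for almost all worlds.
We need positive $k$ for circuits that select a ground atom.

\begin{defn}
Let $\X$ be a further vocabulary, and fix $\ell$ and $d$. The \emph{class} of
a ground $\X$-atom $P(\vec c)$ \emph{over} $\vec a$ in $\omega$ is the pair
$(P,\tp_\omega(\vec a,\vec c))$. A \emph{selector} is a partial function $s$
that maps a world $\omega$ and a tuple $\vec u$ of $\ell$ distinct elements
to a ground $\X$-atom, such that each condition $s(\omega,\vec u)=t$ is
decided by a function in $\Cc_d$.
\end{defn}

\begin{cor}\label{cor:selector}
Let $s$ be a selector and fix $\zeta>0$. With overwhelming probability,
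$\omega$ has the following property. For every tuple $\vec a$ of $\ell$
distinct elements there is a non-negative function $w$ on the ground
$\X$-atoms, constant on each class over $\vec a$, such that
\[
\sum_t\bigl|\Pr\nolimits_\pi\bigl(s(\pi\omega,\pi\vec a)=\pi t\bigr)-w(t)\bigr|\le\zeta .
\]
\end{cor}

\section{Programs with background knowledge as least fixed points}
\label{sec:programs}

We first isolate a single layer of recursion.

\begin{defn}
A \emph{rule system} for a vocabulary $\X$ is a finite set of rules
\[
P(\vec x)\leftarrow P_1(\vec x_1),\dots,P_j(\vec x_j),\chi(\vec z),
\]
where $j\ge0$, the symbols $P,P_1,\dots,P_j$ lie in $\X$, and $\chi$ is a
first-order formula over $\R\cup\B$. A set $Y$ of ground $\X$-atoms
\emph{violates} a ground instance of a rule at $\omega$ if $\chi$ holds in
$(\omega,\mathfrak B_n)$, the body atoms lie in $Y$ and the head does not. If
$Y$ violates no instance, it is \emph{closed} at $\omega$. The least closed
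set is denoted by $X(\omega)$.

A \emph{quantifier-free definition} $\varphi$ of $\X$ assigns to each
$P\in\X$ a set $\varphi_P$ of types whose length is the arity of $P$. We
write $\varphi(\omega)=\{P(\vec c)\mid\tp_\omega(\vec c)\in\varphi_P\}$.
\end{defn}

Theorem~\ref{thm:equi} cannot be applied to $X$ directly. The fixed point
iteration may have polynomially many stages, and the stages may depend
heavily on the labelling even if their limit does not. We use instead that a
circuit can test whether a quantifier-free candidate is closed and, if it is
not, can select a violated instance.

\begin{prop}\label{prop:lfp}
For a rule system, let $\varepsilon_n$ be the probability that
$X(\pi\omega)\ne\pi X(\omega)$, where $\omega\sim\mu_n$ and $\pi$ is
independent and uniform. There are a constant $C$, a negligible sequence
$(e_n)$ and quantifier-free definitions $\varphi_n$ with
\[
\mu_n\bigl(X(\omega)\ne\varphi_n(\omega)\bigr)\le C\varepsilon_n+e_n .
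\]
\end{prop}

\subsection{Visible and hidden predicates}

\begin{defn}
A \emph{probabilistic logic program with background knowledge} is a
stratified Datalog program with extensional vocabulary $\R\cup\B$, together
with the probabilities $q_R$ and the structures $\mathfrak B_n$. Its
\emph{dependency graph} has an edge from $P$ to $P'$ if $P$ occurs in the
body of a clause with head symbol $P'$.

Let $\Sv$ be a set of probabilistic facts and intensional symbols. Evaluating
the program on $(\omega,\mathfrak B_n)$ for $\omega\sim\mu_n$ and taking the
reduct to $\Sv$ gives the \emph{induced family} on $\Sv$. Symbols in $\Sv$
are \emph{visible}, and the other intensional symbols are \emph{hidden}. We
call $\Sv$ \emph{covering} if it contains $\R$ and meets every directed cycle
of the dependency graph, including loops.
\end{defn}

The semantics of stratified Datalog is that of Ebbinghaus and Flum (2006,
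Chapter~9), with variables ranging over the domain. For an acyclic program,
every $\Sv\supseteq\R$ is covering.

\begin{exam}
With an order background and a binary probabilistic fact $G$, the usual test
for connectivity is
\begin{align*}
\mathit{Later}(x)&\leftarrow y<x, &
\mathit{Reach}(y)&\leftarrow\mathit{Reach}(x),G(x,y),\\
\mathit{Reach}(x)&\leftarrow\neg\mathit{Later}(x), &
\mathit{Reach}(y)&\leftarrow\mathit{Reach}(x),G(y,x),\\
\mathit{Split}&\leftarrow\neg\mathit{Reach}(x).
\end{align*}
The vocabulary $\{G,\mathit{Reach},\mathit{Split}\}$ is covering. The induced
family is not exchangeable, since the element $1$ is always reached. It is
asymptotically exchangeable, since almost all worlds are connected.
\end{exam}

A quantifier-free definition $\varphi$ of $\Sv\setminus\R$ gives a program
with one clause for each $P$ and each type in $\varphi_P$. Its head is
$P(\vec x)$ and its body lists the literals of the type. This program is
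acyclic and determinate and has no background knowledge. Let
$\mathrm{Det}(\Sv)$ be the finite set of programs obtained in this way. The
family $(Q^{(n)}_\Delta)$ induced by any $\Delta\in\mathrm{Det}(\Sv)$ is
projective, because types are preserved under relabelling and restriction.

\subsection{Asymptotic determinacy}

One more ingredient is needed to compare different domain sizes. For graphs,
the next statement is Shelah's (1996) very weak zero-one law, which Boppana
and Spencer (1997) made quantitative. We include a proof along the same lines
for general vocabularies.

\begin{prop}\label{prop:smooth}
With an order background, $\mu_{n+1}(\chi)-\mu_n(\chi)\to0$ for every
first-order sentence $\chi$ over $\R\cup\{<\}$.
\end{prop}

\begin{thm}[Main theorem]\label{thm:main}
Let $(Q^{(n)})$ be induced on a covering vocabulary $\Sv$ by a probabilistic
logic program with arbitrary background knowledge, and let $(\alpha_n)$ be
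its asymmetry.
\begin{enumerate}
\item There are a constant $C$ and programs $\Delta_n\in\mathrm{Det}(\Sv)$
such that, for every $\eta>0$ and all large $n$,
\[
\alpha_n\le\dist\bigl(Q^{(n)},Q^{(n)}_{\Delta_n}\bigr)
\le C\alpha_n+\exp(-n^{1-\eta}).
\]
\item For an order background, if $\alpha_n\to0$ then $\Delta_n$ can be
chosen independently of $n$.
\end{enumerate}
In particular, with an order background, $(Q^{(n)})$ is asymptotically
equivalent to an acyclic determinate program without background knowledge if
and only if it is asymptotically exchangeable.
\end{thm}

If there is no background knowledge and all symbols are visible, then
$\alpha_n=0$. Adding an unused order, we recover the main theorem of
Weitk\"amper (2021).

\section{Projective programs with background knowledge}
\label{sec:projective}

Weitk\"amper (2021) observed that asymptotically equivalent projective
families coincide. His argument works along a subsequence as well, so here
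the dependence of $\Delta_n$ on $n$ does no harm.

\begin{thm}\label{thm:projective}
Suppose that a probabilistic logic program with arbitrary background
knowledge induces an asymptotically exchangeable family on a covering
vocabulary $\Sv$. If the reduct of this family to some $\Sv'\subseteq\Sv$ is
projective, then a single program in $\mathrm{Det}(\Sv)$ induces that reduct
on every domain.
\end{thm}

The restrictions that Weitk\"amper derives for projective reducts therefore
persist in this setting. For instance, such a program cannot express Carnap's
family $\mathfrak m^*$, whatever background knowledge it is given.

\section{Implications and discussion}\label{sec:discussion}

\subsection{A zero-one law for order-invariant logic}

A first-order formula over $\R\cup\{<\}$ is \emph{order-invariant} if, on
every finite $\R$-structure, it defines the same relation for all linear
orders of the domain.

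\begin{cor}\label{cor:zeroone}
\begin{enumerate}
\item For every order-invariant formula $\chi(\vec x)$ there is a
quantifier-free $\R$-formula $\varphi(\vec x)$ such that
$\forall\vec x\,(\chi\leftrightarrow\varphi)$ holds with overwhelming
probability. If $\R$ has no nullary symbols, the probability of every
order-invariant sentence thus tends to $0$ or $1$.
\item Suppose that $\R$ has no nullary symbols, fix $d$, and let
$f_n\in\Cc_d$ be invariant under isomorphism. Then
$\min\{\mu_n(f_n=0),\mu_n(f_n=1)\}$ is negligible.
\end{enumerate}
\end{cor}

In Weitk\"amper's terminology, order-invariant first-order logic has
asymptotic quantifier elimination. The statements about sentences and
circuits also cover undirected random graphs with any constant edge
probability $q\in(0,1)$: define the edges by
$x\ne y\wedge R(x,y)\wedge R(y,x)$ with $q_R=\sqrt q$.

\subsection{The role of the hypotheses}

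Asymptotic exchangeability is necessary by the lower bound in
Theorem~\ref{thm:main}. The following examples account for the other features
of that theorem. The obstruction in the second is the one that Weitk\"amper
(2022) calls essential asymmetry.

\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item \emph{Cycles must be met.} Some program with an order background
induces an exchangeable family on a vocabulary $\Sv\supseteq\R$ which has
distance $1/2$ from every member of $\mathrm{Det}(\Sv)$ for all $n$.
\item \emph{The facts must be visible.} Some acyclic program with an order
background has a projective reduct that is not asymptotically equivalent to
a reduct of any acyclic determinate program without background knowledge.
\item \emph{In general $\Delta_n$ depends on $n$.} Part 2 of
Theorem~\ref{thm:main} fails for arbitrary backgrounds, even if $\alpha_n=0$.
\item \emph{The error can be exponential.} Some acyclic program without
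background knowledge, with all symbols visible, has $\alpha_n=0$ and distance
at least $2^{-n}$ from every member of $\mathrm{Det}(\Sv)$.
\end{enumerate}
\end{prop}

\section{Conclusion and further work}

Asymptotic determinacy does not require a program to treat individuals
symmetrically at every step. It suffices that the probabilistic facts, the
outputs and one predicate from each recursive cycle are jointly close to
exchangeable. This holds over any background knowledge, and over a linear
order it characterises the programs that have a determinate limit on such a
vocabulary.

\subsection{Further work}

For exactly exchangeable programs, a gap remains between our error bound
$\exp(-n^{1-o(1)})$ and the exponential lower bound of
Proposition~\ref{prop:sharp}. We have not been able to decide whether the
error is always $\exp(-\Omega(n))$.

It would also be useful to know the complexity of finding the determinate
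limit of a program with an order background, and whether
Corollary~\ref{cor:zeroone} has an analogue for sparse random structures,
where the probabilities of the facts decrease with the domain size.

\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Adam-Day, S., Benedikt, M. and Larrauri, A. 2025. Convergence laws for
extensions of first-order logic with averaging. arXiv:2504.14270.
\item Benedikt, M. and Zhukovskii, M. 2026. A logical approach to
concentration. arXiv:2602.17752.
\item Blass, A., Gurevich, Y. and Kozen, D. 1985. A zero-one law for logic
with a fixed-point operator. \emph{Inf. Control} 67, 70--90.
\item Boppana, R. and Spencer, J. 1997. Smoothness laws for random ordered
graphs. In \emph{Logic and Random Structures}, DIMACS Series 33. AMS.
\item Compton, K. J., Henson, C. W. and Shelah, S. 1987. Nonconvergence,
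undecidability, and intractability in asymptotic problems. \emph{Ann. Pure
Appl. Logic} 36, 207--224.
\item Ebbinghaus, H.-D. and Flum, J. 2006. \emph{Finite Model Theory}, second
edition. Springer.
\item Fagin, R. 1976. Probabilities on finite models. \emph{J. Symb. Log.}
41, 50--58.
\item Glebskii, Y. V., Kogan, D. I., Liogon'kii, M. I. and Talanov, V. A.
1969. Range and degree of realizability of formulas in the restricted
predicate calculus. \emph{Cybernetics} 5, 142--154.
\item H\aa stad, J. 1986. Almost optimal lower bounds for small depth
circuits. In \emph{STOC 1986}, 6--20.
\item Immerman, N. 1987. Languages that capture complexity classes.
\emph{SIAM J. Comput.} 16, 760--778.
\item Jaeger, M. and Schulte, O. 2018. Inference, learning, and population
size: Projectivity for SRL models. In \emph{StarAI 2018}.
\item Kolaitis, P. G. and Vardi, M. Y. 1992. Infinitary logics and 0-1 laws.
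\emph{Inf. Comput.} 98, 258--294.
\item Koponen, V. 2020. Conditional probability logic, lifted Bayesian
networks, and almost sure quantifier elimination. \emph{Theor. Comput. Sci.}
848, 1--27.
\item Koponen, V. 2024. Random expansions of finite structures with bounded
degree. arXiv:2401.04802.
\item Koponen, V. and Tousinejad, Y. 2024. Random expansions of trees with
bounded height. arXiv:2410.11775.
\item Koponen, V. and Weitk\"amper, F. 2023. A general approach to asymptotic
elimination of aggregation functions and generalized quantifiers.
arXiv:2304.07865.
\item Libkin, L. 2004. \emph{Elements of Finite Model Theory}. Springer.
\item Linial, N., Mansour, Y. and Nisan, N. 1993. Constant depth circuits,
Fourier transform, and learnability. \emph{J. ACM} 40, 607--620.
\item O'Donnell, R. 2014. \emph{Analysis of Boolean Functions}. Cambridge
University Press.
\item Rio, E. 2009. Moment inequalities for sums of dependent random
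variables under projective conditions. \emph{J. Theor. Probab.} 22, 146--163.
\item Rossman, B. 2008. On the constant-depth complexity of $k$-clique. In
\emph{STOC 2008}, 721--730.
\item Shelah, S. 1996. Very weak zero one law for random graphs with order
and random binary functions. \emph{Random Struct. Algorithms} 9, 351--358.
\item Weitk\"amper, F. 2021. An asymptotic analysis of probabilistic logic
programming, with implications for expressing projective families of
distributions. \emph{Theory Pract. Log. Program.} 21, 802--817.
\item Weitk\"amper, F. 2022. The generalised distribution semantics and
projective families of distributions. arXiv:2211.06751.
\end{list}
\endgroup

\appendix
\section{Proofs}\label{app:proofs}

Throughout, $r\ge1$ bounds the arities in $\R$, and
$\partial_eF(\omega)=F(\omega)-F(\omega^e)$. Asymptotic estimates are for
sufficiently large $n$.

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
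Let $M$ be a constant with $|E(A)|\le M$ whenever $|A|=k$. Choose a constant
$\beta\in(0,1/2)$ with $\beta\le q_R\le1-\beta$ for all $R$, and take
$L=\tO(1)$ from Fact~\ref{fact:switch} for $d$ and $k$.

Generate $\omega$ as follows, independently for each atom that is not fixed.
With probability $2\beta$, declare the atom \emph{fair} and set it by a fair
coin. Otherwise make it true with probability $(q_R-\beta)/(1-2\beta)$, where
$R$ is its symbol. In total it is true with probability $q_R$. Next,
\emph{star} each fair atom independently with probability $1/L$. Conditionally
on $\omega$, the atoms are starred independently, each with probability at
least $\beta/L$. Let $N$ count the active sets of size $k$, and let $N^*$
count those for which all of $E(A)$ is starred. Then
\[
\E N^*\ge(\beta/L)^M\,\E N .
\]

Condition on the set of fair atoms and on the values of the others. Fixing
the unstarred fair atoms to their values in $\omega$ is now a random
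restriction as in Fact~\ref{fact:switch}. So, except with probability
$mn^{-k}$, each $f\in\F$ restricts to a decision tree $T_f$ of depth at most
$L$ in the starred atoms. We may assume that no path queries an atom twice.

Suppose that this happens, and let $A$ be counted by $N^*$. Let $x\in A$ be
pivotal for $f$, with witnesses $e$ and $\omega'$. Both $\omega'$ and
$\omega'^{\,e}$ extend the restriction, so $e$ is queried on the path of
$\omega'$ in $T_f$. This path disagrees with $\omega$ in at most $M$ answers.
A path is determined by the depths at which it disagrees with $\omega$, so
$T_f$ has at most $(L+1)^M$ such paths. Therefore all sets counted by $N^*$
lie in one set of at most $mrL(L+1)^M$ elements. Since $N^*\le n^k$ always,
\[
\E N^*\le\bigl(mrL(L+1)^M\bigr)^k+m=\tO(1).
\]
The two displays give $\E N=\tO(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
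Put $\gamma=\eta/4$. Let $\D_0$ consist of the constants and the ground
literals. Let $\D_{h+1}$ consist of the conjunctions and the disjunctions of
at most $\lceil n^\gamma\rceil$ members of $\D_h$. Pushing negations to the
inputs and splitting each gate into a tree shows that $\Cc_d\subseteq\D_h$
for $h=d\lceil d/\gamma\rceil$. Conversely, $\D_h\subseteq\Cc_{d'}$ for some
$d'$ depending only on $h$. For $k\ge1$, define
\[
b(h,k)=n^k\max\bigl\{\|\Phi^\F_A\|_p\bigm||A|=k,\ \F\subseteq\D_h,\ |\F|\le k\bigr\}.
\]
A set of size $k$ that is active for a family is active for a subfamily with
at most $k$ members. Thus, for $\F\subseteq\D_h$ of any size and $|A|=k$,
\begin{equation}\label{eq:union}
n^k\|\Phi^\F_A\|_p\le|\F|^k\,b(h,k).
\end{equation}
It therefore suffices to show that $b(h,k)=\tO(1)$ for all fixed $h$ and $k$.
We prove two inequalities and then combine them.

\emph{Step 1: adding a layer.} If $x$ is pivotal for a gate, then it is
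pivotal for one of the inputs of that gate, with the same witnesses. Hence a
set that is active for at most $k$ members of $\D_{h+1}$ is active for the
family of their inputs. By \eqref{eq:union},
\begin{equation}\label{eq:loss}
b(h+1,k)\le\bigl(k\lceil n^\gamma\rceil\bigr)^k\,b(h,k).
\end{equation}

\emph{Step 2: changing an atom.} Whether $A$ is active does not depend on the
atoms in $E(A)$, and so neither does $\Phi^\F_A$. Let $e$ be an atom with
$\supp e\not\subseteq A$, and put $A'=A\cup\supp e$. Suppose that $A$ is
active at exactly one of $\omega$ and $\omega^e$. We claim that $A'$ is
active at $\omega$.

Each $x\in A$ is pivotal for some member of $\F$ at $(\omega,A)$ or at
$(\omega^e,A)$. The same witnesses serve at $(\omega,A')$, since
$E(A)\cup\{e\}\subseteq E(A')$. Moreover, there are $f\in\F$ and a world
$\omega'$ agreeing with $\omega$ outside $E(A)$ with
$f(\omega')\ne f(\omega'^{\,e})$. Otherwise each $f$ would induce the same
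function of the atoms in $E(A)$ at $\omega$ as at $\omega^e$, and $A$ would
be active at both or at neither. So the elements of $\supp e$ are pivotal at
$(\omega,A')$ too, and the claim holds.

Applying the claim to $\pi A$, $\pi e$ and $\pi\omega$ and averaging over
$\pi\in\Gamma_B$ gives
\begin{equation}\label{eq:derivative}
|\partial_e\Phi^\F_A|\le\Phi^\F_{A\cup\supp e}.
\end{equation}

Now let $\F\subseteq\D_h$ and $|\F|\le k=|A|$. The distribution of $\omega$
is invariant under $\Gamma_B$, so $\E\Phi^\F_A$ is the expected proportion of
active sets among the $k$-subsets of $[n]\setminus B$. By
Proposition~\ref{prop:mean}, it is $\tO(n^{-k})$. For $1\le j\le r$, there
are $O(n^j)$ atoms whose support has exactly $j$ elements outside $A$.
Fact~\ref{fact:moment} and \eqref{eq:derivative} yield
\[
\|\Phi^\F_A\|_p\le\tO(n^{-k})
+O(\sqrt p)\sum_{j=1}^r n^{j/2}\,n^{-k-j}\,b(h,k+j).
\]
For $j\ge1$ we have $\sqrt p\,n^{-j/2}=n^{-(j-1+\eta)/2}\le n^{-2\gamma j}$.
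Consequently, for all fixed $h$ and $k$,
\begin{equation}\label{eq:gain}
b(h,k)\le\tO(1)+O(1)\sum_{j=1}^r n^{-2\gamma j}\,b(h,k+j).
\end{equation}

\emph{Step 3: the induction.} We show by induction on $h$ that
$b(h,k)=\tO(1)$ for every fixed $k$. A set that is active for at most $k$
literals lies in the union of their supports, which has at most $rk$
elements. The random set $\pi A$ does so with probability $O(n^{-k})$. Thus
$b(0,k)=O(1)$.

Assume the statement for $h$. We claim that for every fixed $i\ge0$,
\begin{equation}\label{eq:boot}
b(h+1,k)=\tO\bigl(1+n^{\gamma(k-i)}\bigr)\quad\text{for every fixed }k\ge1 .
\end{equation}
For $i=0$ this follows from \eqref{eq:loss}. If it holds for $i$, insert it
into \eqref{eq:gain} at level $h+1$. Since
\[
n^{-2\gamma j}\,n^{\gamma(k+j-i)}=n^{\gamma(k-i-j)}\le n^{\gamma(k-i-1)},
\]
it holds for $i+1$. Taking $i=k$ in \eqref{eq:boot} completes the induction.
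For given $h$ and $k$, only finitely many instances of \eqref{eq:loss} and
\eqref{eq:gain} have been used, and they do not depend on $n$. All implicit
constants are therefore independent of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
For every permutation $\sigma$ we have
$\Psi_{\sigma\vec a,\sigma\vec b}(\sigma\omega)=\Psi_{\vec a,\vec b}(\omega)$.
As $\mu_n$ is exchangeable, $\psi$ does not depend on $(\vec a,\vec b)$.

Fix $(\vec a,\vec b)$. Let $B$ and $A$ be the sets of entries of $\vec a$ and
$\vec b$ respectively, and put $p=n^{1-\eta}$. We will prove that
\begin{equation}\label{eq:norm}
\bigl\|\Psi_{\vec a,\vec b}-\E[\Psi_{\vec a,\vec b}\mid\tp_\omega(\vec a,\vec b)]\bigr\|_p
=\tO(n^{-k-\eta/2}).
\end{equation}
By Markov's inequality, the probability in the theorem is then at most
$\tO(n^{-\eta/4})^p\le\exp(-p)$. The last assertion follows by a union bound
over the at most $n^{k+\ell}$ tuples, since $\eta$ is arbitrary.

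For a permutation $\sigma$ and a tuple $\vec v$ of $k$ distinct elements
outside $B$, put
$f^\sigma_{\vec v}(\omega)=f_{\sigma\vec a,\sigma\vec v}(\sigma\omega)$. These
functions lie in $\Cc_d$ and have sum at most $1$. Furthermore,
$\Psi_{\vec a,\vec b}$ is the average over $\sigma$ of
\[
\Psi^\sigma(\omega)=\E_{\pi\in\Gamma_B}f^\sigma_{\pi\vec b}(\pi\omega).
\]
By the triangle inequality, it suffices to prove \eqref{eq:norm} for each
$\Psi^\sigma$. We may do so conditionally on the atoms with all arguments in
$B$. Conditioning further on $\tp_\omega(\vec a,\vec b)$ then means
conditioning on the atoms in $E(A)$.

Add an auxiliary unary probabilistic fact $Z$ with probability $1/2$. On the
enlarged worlds, consider the family $\F=\{g_0,\dots,g_k\}$ given by
\[
g_0=\bigvee_{\vec v}f^\sigma_{\vec v},\qquad
g_i=\bigvee_{\vec v}\bigl(f^\sigma_{\vec v}\wedge Z(v_i)\bigr)\quad(1\le i\le k).
\]
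It is contained in $\Cc_{d'}$ for a fixed $d'$. Suppose that
$f^\sigma_{\vec v}(\omega)\ne f^\sigma_{\vec v}(\omega^e)$ for an $\R$-atom
$e$ with non-empty support. We claim that $\{v_1,\dots,v_k\}\cup\supp e$ is
active for $\F$ at $\omega$, however $Z$ is interpreted.

The activity of this set does not depend on the value of $e$, so we may
assume that $f^\sigma_{\vec v}(\omega)=1$. Then $g_i$ equals $Z(v_i)$ at
$\omega$, and so $v_i$ is pivotal for $g_i$. If no $f^\sigma_{\vec w}$ is
true at $\omega^e$, then reversing $e$ changes $g_0$. Otherwise
$f^\sigma_{\vec w}(\omega^e)=1$ for a unique $\vec w$, and $w_i\ne v_i$ for
some $i$. We are allowed to reset $Z(v_i)$ so that it differs from $Z(w_i)$,
and then reversing $e$ changes $g_i$. In both cases the elements of $\supp e$
are pivotal, which proves the claim.

Averaging the claim over $\Gamma_B$ gives
$|\partial_e\Psi^\sigma|\le\Phi^\F_{A\cup\supp e}$ on the enlarged worlds.
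By Proposition~\ref{prop:spread} for $\R\cup\{Z\}$, we get
$\|\partial_e\Psi^\sigma\|_p=\tO(n^{-k-j})$ for each of the $O(n^j)$ atoms
with $|\supp e\setminus A|=j\ge1$. Fact~\ref{fact:moment} now bounds the norm
in question by
\[
\Bigl(p\sum_{j=1}^r\tO(n^{j}\,n^{-2k-2j})\Bigr)^{1/2}=\tO(n^{-k-\eta/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:selector}]
The \emph{shape} of a ground atom over $\vec a$ records its symbol and the
equalities among its arguments and the entries of $\vec a$. An atom of shape
$\kappa$ can be written uniquely as $t_\kappa(\vec a,\vec b)$, where $\vec b$
lists its distinct arguments outside $\vec a$ in order of first occurrence.
The length $k$ of $\vec b$ depends only on $\kappa$.

For each $\kappa$, apply Theorem~\ref{thm:equi} to the indicators of the
conditions $s(\omega,\vec u)=t_\kappa(\vec u,\vec v)$. Since
$\pi t_\kappa(\vec a,\vec b)=t_\kappa(\pi\vec a,\pi\vec b)$, the resulting
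$\Psi_{\vec a,\vec b}$ is the probability appearing in the corollary. Put
$w(t_\kappa(\vec a,\vec b))=\psi_\kappa(\tp_\omega(\vec a,\vec b))$, which
depends only on the class. There are boundedly many shapes and at most $n^k$
atoms of shape $\kappa$. The last assertion of Theorem~\ref{thm:equi}, with
$\zeta$ divided by the number of shapes, gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lfp}]
Let $m\ge1$ bound the number of $\X$-atoms in the body of a rule. We consider
tuples $\vec a$ of distinct elements whose length is at most the largest
arity in $\X$, including the empty tuple. Let $J\ge1$ bound the number of
possible classes over such a tuple, and put
\[
K=12(m+1),\qquad\delta=K^{-J-1}.
\]
Call $\omega$ \emph{stable} if
$\Pr_\pi(X(\pi\omega)\ne\pi X(\omega))\le\delta$. By Markov's inequality, the
probability that $\omega$ is not stable is at most $\varepsilon_n/\delta$.

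\emph{Step 1: typical worlds.} For a set $\Y$ of classes over tuples of a
given length, let $Y(\omega,\vec u)$ be the set of atoms whose class over
$\vec u$ in $\omega$ belongs to $\Y$. Then
$Y(\pi\omega,\pi\vec u)=\pi Y(\omega,\vec u)$. Put
\[
v_\Y(\omega,\vec a)=\Pr\nolimits_\pi
\bigl(Y(\pi\omega,\pi\vec a)\text{ is not closed at }\pi\omega\bigr).
\]
Fix an enumeration of the polynomially many ground instances of rules. If
$Y(\omega,\vec u)$ is not closed at $\omega$, take the first instance that it
violates. Let $s_0(\omega,\vec u)$ be its head and, for $1\le i\le m$, let
$s_i(\omega,\vec u)$ be its $i$-th body atom if there is one. In all other
cases these values are undefined.

By Fact~\ref{fact:circuit}, violation of a given instance is decided in
$\Cc_d$ for a fixed $d$. After increasing $d$, so are closedness and the
conditions $s_i(\omega,\vec u)=t$. Thus the $s_i$ are selectors. There are
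boundedly many choices of $\Y$. By Theorem~\ref{thm:equi} with $k=0$ and by
Corollary~\ref{cor:selector}, the following hold with overwhelming
probability, for all $\Y$ and $\vec a$:
\begin{itemize}
\item[(T1)] $|v_\Y(\omega,\vec a)-\psi_\Y(\tp_\omega(\vec a))|\le1/8$, where
the function $\psi_\Y$ does not depend on $\omega$ or $\vec a$;
\item[(T2)] each of $s_0,\dots,s_m$ satisfies the conclusion of
Corollary~\ref{cor:selector} with $\zeta=\delta$.
\end{itemize}
Call $\omega$ \emph{good} if it is stable and satisfies (T1) and (T2).

\emph{Step 2: a candidate that is usually closed.} Let $\omega$ be good,
write $X=X(\omega)$, and fix $\vec a$. For each class $\tau$ over $\vec a$
that occurs in $\omega$, let $\lambda_\tau$ be the proportion of its atoms
that are missing from $X$. One of the $J+1$ disjoint intervals
$(K^i\delta,K^{i+1}\delta]$ with $0\le i\le J$ contains no $\lambda_\tau$.
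Write it as $(\theta,K\theta]$, so that $\delta\le\theta$ and $K\theta\le1$.
Let $\Y$ consist of the occurring classes with $\lambda_\tau\le\theta$. All
other occurring classes have $\lambda_\tau>K\theta$. Put $Y=Y(\omega,\vec a)$
and $v=v_\Y(\omega,\vec a)$. We show that $v\le1/4$.

Let $t_i=\pi^{-1}s_i(\pi\omega,\pi\vec a)$ where this is defined, and put
$\nu_i(t)=\Pr_\pi(t_i=t)$. Let $w_i$ be the approximation to $\nu_i$ given by
(T2), and regard both as measures on the set of atoms. The measure $\nu_0$ has
total mass $v$ and is supported on the complement $Y^c$. Since $w_0$ is
constant on classes,
\[
\nu_0(X^c)\ge w_0(Y^c\setminus X)-\delta
\ge K\theta\,w_0(Y^c)-\delta
\ge K\theta(v-\delta)-\delta\ge K\theta v-2\delta .
\]
For $i\ge1$, the measure $\nu_i$ has mass at most $1$ and is supported on
$Y$. Hence
\[
\nu_i(X^c)\le w_i(Y\setminus X)+\delta\le\theta(1+\delta)+\delta\le3\theta .
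\]
If $X(\pi\omega)=\pi X$, then $\pi X$ is closed at $\pi\omega$. For such
$\pi$, if $t_0$ is defined and missing from $X$, then so is some $t_i$ with
$i\ge1$. As $\omega$ is stable,
\[
K\theta v-2\delta\le\nu_0(X^c)\le\delta+\sum_{i=1}^m\nu_i(X^c)\le\delta+3m\theta .
\]
Since $\delta\le\theta$, we obtain $v\le3(m+1)/K=1/4$.

\emph{Step 3: transfer between good worlds.} Let $\omega$ and $\omega'$ be
good worlds on $[n]$, possibly equal. Suppose that
$\tp_\omega(\vec c)=\tp_{\omega'}(\vec c\,')$ and $P(\vec c)\notin X(\omega)$.
Let $\vec a$ and $\vec a'$ list the distinct entries of $\vec c$ and
$\vec c\,'$ in order of first occurrence. Take $\Y$ from Step~2 for $\omega$
and $\vec a$. The atom $P(\vec c)$ is the only member of its class $\tau$
over $\vec a$. So $\lambda_\tau=1>\theta$ and $\tau\notin\Y$.

By (T1), $v_\Y(\omega',\vec a')\le1/4+2/8=1/2$. Since $\omega'$ is stable and
$\delta<1/2$, there is a permutation $\pi$ for which
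$\pi Y(\omega',\vec a')$ is closed at $\pi\omega'$ and
$X(\pi\omega')=\pi X(\omega')$. As $X(\pi\omega')$ is the least closed set,
it follows that $X(\omega')\subseteq Y(\omega',\vec a')$. The class of
$P(\vec c\,')$ over $\vec a'$ in $\omega'$ is again $\tau$, and so
$P(\vec c\,')\notin X(\omega')$.

Thus, among the good worlds on $[n]$, whether $P(\vec c)$ lies in $X(\omega)$
depends only on $P$ and $\tp_\omega(\vec c)$. This gives a quantifier-free
definition $\varphi_n$ that agrees with $X$ on all good worlds. The
proposition follows with $C=1/\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Let $\omega$ be a world on $[2n+1]$. For $U\subseteq[2n+1]$, let
$g_\omega(U)$ be the truth value of $\chi$ with its quantifiers relativised
to $U$. Regard $U$ as a unary fact of probability $1/2$, and regard $\omega$
and $<$ as background. By Fact~\ref{fact:circuit} and
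Proposition~\ref{prop:mean} with $k=1$, the function $g_\omega$ changes its
value on a proportion $\tO(1/n)$ of the edges of the cube of subsets,
uniformly in $\omega$.

The edges joining sets of sizes $n$ and $n+1$ form a proportion
$\binom{2n}{n}4^{-n}=\Omega(n^{-1/2})$ of all edges. Hence $g_\omega$ changes
on a proportion $\tO(n^{-1/2})$ of these. Now take $\omega\sim\mu_{2n+1}$.
The ordered substructure on a fixed set $U$ is distributed as $\mu_{|U|}$, so
$|\mu_{n+1}(\chi)-\mu_n(\chi)|=\tO(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound holds because $Q^{(n)}_{\Delta_n}$ is exchangeable. Let
$V(\omega)$ be the $\Sv$-structure that the program computes from $\omega$.

\emph{Step 1: from exchangeability to equivariance.} Let $W$ be the set of
all structures $V(\omega)$. Since $\R\subseteq\Sv$, the structure
$\pi V(\omega)$ lies in $W$ exactly if it equals $V(\pi\omega)$. Let $P$ be
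exchangeable and at distance $\alpha_n$ from $Q^{(n)}$. For every $\pi$,
\begin{equation}\label{eq:equivariance}
\mu_n\bigl(V(\pi\omega)=\pi V(\omega)\bigr)=Q^{(n)}(\pi^{-1}W)
\ge P(\pi^{-1}W)-\alpha_n=P(W)-\alpha_n\ge1-2\alpha_n .
\end{equation}

\emph{Step 2: removing hidden symbols.} Fix a stratification. Let $\X_j$ be
the set of visible symbols of stratum $j$, and let $V_j(\omega)$ be the set
of true $\X_j$-atoms. In the model computed by the program, each intensional
symbol is equivalent to the disjunction of its existentially quantified
clause bodies, with equalities to match the heads. The hidden symbols span an
acyclic subgraph of the dependency graph. By repeated substitution, each
hidden symbol of stratum $i$ therefore has a first-order definition in terms
of $\R$, $\B$ and $\X_1,\dots,\X_i$.

In the clauses of stratum $j$, hidden symbols of the same stratum occur only
positively. Unfold each such occurrence, creating one new clause for each
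clause that defines the hidden symbol. This terminates by acyclicity. It
preserves the derivable $\X_j$-atoms, since it only merges consecutive steps
of derivations. Then substitute the first-order definitions for the hidden
symbols of lower strata. We obtain $V_j(\omega)$ as the least closed set of
finitely many rules, which form a rule system except that the formulas $\chi$
may also mention $\X_1,\dots,\X_{j-1}$.

\emph{Step 3: induction over the strata.} Suppose that, for each $n$, we have
quantifier-free definitions of $\X_1,\dots,\X_{j-1}$ which are all correct
except with probability $\rho_n$, where $\rho_n$ is at most $O(\alpha_n)$
plus a negligible term. Substitute them into the rules for $\X_j$. This gives
a rule system whose least closed set $X(\omega)$ equals $V_j(\omega)$ except
with probability $\rho_n$. Since $\pi\omega$ has the same distribution as
$\omega$, \eqref{eq:equivariance} gives
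\[
\Pr\bigl(X(\pi\omega)\ne\pi X(\omega)\bigr)\le2\alpha_n+2\rho_n .
\]
Only finitely many rule systems arise as $n$ varies, so
Proposition~\ref{prop:lfp} applies to all of them with a common constant $C'$
and a common negligible sequence $(e_n)$. It provides a quantifier-free
definition $\varphi_n$ of $\X_j$ with
\[
\mu_n\bigl(V_j(\omega)\ne\varphi_n(\omega)\bigr)
\le\rho_n+C'(2\alpha_n+2\rho_n)+e_n .
\]
This continues the induction. After the last stratum we have a program
$\Delta_n\in\mathrm{Det}(\Sv)$ that computes $V(\omega)$ except with
probability $O(\alpha_n)$ plus a negligible term. That probability bounds the
total variation distance, and Part~1 follows.

\emph{Step 4: order backgrounds.} Assume an order background and
$\alpha_n\to0$. We show that the definitions chosen in Step~3 are eventually
constant. Suppose that this holds below stratum $j$. Then the rule system for
$\X_j$ is the same for all large $n$, and
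$\mu_n(X(\omega)=\varphi_n(\omega))\to1$.

For each of the finitely many quantifier-free definitions $\varphi$, there is
a first-order sentence $\mathrm{cl}_\varphi$ over $\R\cup\{<\}$ stating that
$\varphi(\omega)$ is closed. We have $\mu_n(\mathrm{cl}_{\varphi_n})\to1$.
By Proposition~\ref{prop:smooth}, also
$\mu_{n+1}(\mathrm{cl}_{\varphi_n})\to1$ and
$\mu_n(\mathrm{cl}_{\varphi_{n+1}})\to1$. Since $X(\omega)$ is the least
closed set,
\[
\mu_{n+1}\bigl(\varphi_{n+1}(\omega)\subseteq\varphi_n(\omega)\bigr)\to1
\quad\text{and}\quad
\mu_n\bigl(\varphi_n(\omega)\subseteq\varphi_{n+1}(\omega)\bigr)\to1 .
\]
Every type is realised by a suitable fixed tuple with a positive probability
that does not depend on $n$. Hence $\varphi_n=\varphi_{n+1}$ for all large
$n$, which proves Part~2.

The final assertion follows from Parts~1 and~2, since every program without
background knowledge induces an exchangeable family.
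\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
As $\mathrm{Det}(\Sv)$ is finite, some $\Delta$ occurs as $\Delta_n$ in
Theorem~\ref{thm:main} for infinitely many $n$. The reducts of $(Q^{(n)})$
and $(Q^{(n)}_\Delta)$ to $\Sv'$ are both projective. Taking reducts and
restricting to $[m]$ do not increase total variation distance. So the
distance between the two reducts on $[m]$ is at most
$\dist(Q^{(n)},Q^{(n)}_\Delta)$ for every $n\ge m$. This bound tends to $0$
along the chosen $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zeroone}]
For Part~1, write $\chi$ using $\neg$, $\vee$ and $\exists$, and introduce
one intensional symbol for each subformula. This gives an acyclic program
with an order background. Let $\Sv$ consist of $\R$ and the symbol for
$\chi$. Order-invariance gives $V(\pi\omega)=\pi V(\omega)$, so $\alpha_n=0$.
Theorem~\ref{thm:main} provides a single $\Delta$ at negligible distance.
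Both programs expand the same random world, so this distance is exactly the
probability that their expansions differ. Without nullary facts there is only
one type of length $0$, and so the definition of a sentence is constant.

For Part~2, apply Theorem~\ref{thm:equi} with $k=\ell=0$. By invariance,
$\Psi=f_n$. Thus, with overwhelming probability, the Boolean function $f_n$
is within $1/4$ of its mean, and at most one of $0$ and $1$ is that close.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
All probabilistic facts in these examples have probability $1/2$.

1. Let $\R$ consist of one unary symbol $R$. The first element, the last
element and the successor relation are definable from $<$ by hidden
predicates. Two further hidden predicates, defined by recursion along the
successor relation, record whether $R$ has an even or an odd number of
members up to $x$. From them we define a nullary symbol $\mathit{Odd}$ that
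holds exactly if $|R|$ is odd. The family on $\Sv=\{R,\mathit{Odd}\}$ is
exchangeable. Every member of $\mathrm{Det}(\Sv)$ makes $\mathit{Odd}$
constant, and so has distance $1/2$.

2. For a binary fact $R$, take the clauses $T(x,y)\leftarrow x<y,R(x,y)$ and
$T(x,y)\leftarrow y<x,\neg R(y,x)$. The reduct to $\{T\}$ is the uniformly
random tournament, which is projective. Now take an acyclic determinate
program without background knowledge, over any probabilistic facts. It
defines $T$ by a quantifier-free formula. With a positive probability that
does not depend on $n$, all facts with arguments in $\{1,2\}$ are false. Then
$(1,2)$ and $(2,1)$ have the same type, and $T(1,2)\leftrightarrow T(2,1)$
holds. This never happens in a tournament.

3. Take $P\leftarrow\mathit{Even}$, where the nullary background symbol
$\mathit{Even}$ holds exactly for even $n$. The probability of $P$ alternates
between $0$ and $1$.

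4. Take $P\leftarrow R(x)$ for a unary fact $R$. The two members of
$\mathrm{Det}(\{R,P\})$ have distances $2^{-n}$ and $1-2^{-n}$.
\end{proof}

\section{Background from circuit complexity and probability}\label{app:tools}

\subsection{Random restrictions}

A \emph{random restriction} with parameter $\rho$ leaves each input free with
probability $\rho$ and otherwise sets it by a fair coin, independently for all
inputs. The following is the standard consequence of applying H\aa stad's
(1986) switching lemma layer by layer; see Linial et al.\ (1993) and
O'Donnell (2014, Section~4.5).

\begin{fact}\label{fact:switch}
For all $d$ and $k$ there is an $a$ such that the following holds for large
$n$ and $L=\lceil(\log n)^a\rceil$. Under a random restriction with parameter
$1/L$, a function with a circuit of depth at most $d$ and at most $n^d$ wires
has a decision tree of depth at most $L$, except with probability at most
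$n^{-k}$.
\end{fact}

\subsection{A moment inequality}

For $p\ge2$, martingale differences $D_i$ satisfy
$\|\sum_iD_i\|_p^2\le(p-1)\sum_i\|D_i\|_p^2$ (Rio 2009, Theorem~2.1). We use
this in the following form.

\begin{fact}\label{fact:moment}
Let $F$ be a real function of finitely many independent Boolean variables,
let $E_0$ be a set of these variables, and let $p\ge2$. Then
\[
\bigl\|F-\E[F\mid E_0]\bigr\|_p^2\le p\sum_{e\notin E_0}\|\partial_eF\|_p^2 .
\]
\end{fact}

To obtain it, start from $\E[F\mid E_0]$ and expose the remaining variables
one at a time. The martingale difference for $e$ is a conditional expectation
of $F-\E_eF$, where $\E_e$ averages over $e$ alone. We have
$|F-\E_eF|\le|\partial_eF|$, and conditional expectation does not increase the
$L^p$-norm.

\end{document}
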